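\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{On the independence of $p$-adic $L$-functions\\ of degree two modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an odd prime $p$. A cyclotomic $p$-adic $L$-function splits into $(p-1)/2$
partial series, one for each unit modulo $p$ up to sign. Let $F$ and $G$ run over $1$,
the reductions modulo $p$ of the partial series of the Kubota--Leopoldt functions, and all
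their divided derivatives. We prove that the products $F(T)\,G((T+1)^{-1}-1)$ are linearly
independent over a field $\Omega_0$ containing $\overline{\F}_p(T)$. They remain so when one
adds the corresponding series of ordinary cusp forms, of any weights and levels, with distinct
irreducible residual representations. It follows that the partial series of such a form are
transcendental modulo $p$ and determine its residual representation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a prime $p\geq 3$ and an algebraic closure $\F$ of $\F_p$. Let $\omega$ be the
Teichm\"uller character, read modulo $p$. By a \emph{measure} we mean a finitely additive
$\F$-valued function on the compact open subsets of $\Z_p^*$. For $x\in\Z_p^*$ put
\[
\lambda(x)=\frac{\log_p x}{\log_p(1+p)},\qquad \la x\ra=(T+1)^{\lambda(x)}\in\F[[T]].
\]
The \emph{branches} and the \emph{partial series} of a measure $\mu$ are
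\[
L_j(\mu)=\int_{\Z_p^*}\omega^j(x)\la x\ra\,d\mu(x),\qquad
L(\mu,b)=\int_{b+p\Z_p}\la x/b\ra\,d\mu(x).
\]
Here $j\in\Z/(p-1)\Z$, and the letters $b,b'$ always denote integers between $1$ and
$(p-1)/2$. We say that $\mu$ has sign $\epsilon$ if $\mu(-U)=\epsilon\mu(U)$ for all $U$.
Then $L_j(\mu)=0$ unless $(-1)^j=\epsilon$, in which case
\begin{equation}\label{eq:branch}
L_j(\mu)=2\sum_b\omega^j(b)\la b\ra L(\mu,b).
\end{equation}
This system is invertible, so the partial series carry the same information as the branches.
For $p=3$ there is only one of each, and they agree up to sign.

We consider two families of measures, whose definitions are recalled below.
Let $\mathcal X$ be the set of primitive Dirichlet characters with values in $\F$ and conductor
prime to $p$. Each $\chi\in\mathcal X$ has a Kubota--Leopoldt measure $\mu_\chi$, whose branches
are essentially the Iwasawa series of the characters $\chi\omega^{j+1}$ modulo $p$.
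Let $\mathcal F$ be a set of $p$-ordinary cuspidal eigenforms, of arbitrary levels and of weights
at least $2$. Each $f\in\mathcal F$ has two Mazur--Swinnerton-Dyer measures $\mu_f^\pm$ and a
semisimple residual Galois representation $\rho_f$ over $\F$.

Let $\Omega$ be the field of pseudo-rational functions, generated over $\F$ by the $(T+1)^a$ with
$a\in\Z_p$. Ferrero and Washington~\cite{FW} proved that the Iwasawa series do not vanish
modulo~$p$. Sinnott~\cite{Si} showed that their reductions are not rational, and
Angl\`es~\cite{An} that they are not pseudo-rational. Angl\`es and Ranieri~\cite{AR} proved that,
for a fixed tame conductor, they are linearly independent over $\Omega$. One expects much more,
namely that unrelated $p$-adic $L$-functions satisfy no algebraic relation at all modulo $p$.
The results just quoted concern $L$-functions of degree one. We pass to degree two, which
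includes both products of two Iwasawa series and $L$-functions of cusp forms.

Let $\Omega_0\subset\Omega$ be the field generated over $\F$ by the $\la u\ra$ with
$u\in\Q\cap(1+p\Z_p)$. It contains $\F(T)$. For $F\in\F((T))$ define $F^\iota$ and the divided
derivatives $\partial_kF$ by
\[
F^\iota(T)=F((T+1)^{-1}-1),\qquad F(T+X)=\sum_{k\geq0}\partial_kF(T)X^k .
\]
Let $\mathcal B$ be the family made up of $1$ and of the series $\partial_kL(\mu_\chi,b)$, for all
$\chi\in\mathcal X$, all $b$ and all $k\geq0$.

\begin{theorem}\label{thm:main}
Assume that the representations $\rho_f$, $f\in\mathcal F$, are irreducible and pairwise
non-isomorphic. Then the series
\[
F\,G^\iota\quad(F,G\in\mathcal B),\qquad
\partial_kL(\mu_f^\pm,b)\quad\Big(f\in\mathcal F,\ 1\leq b\leq\frac{p-1}2,\ k\geq0\Big)
\]
form a linearly independent family over $\Omega_0$.
\end{theorem}

Already for $\mathcal F=\emptyset$ this is a non-linear independence statement for the
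Kubota--Leopoldt functions. It has the following consequences.

\begin{corollary}\label{cor:trans}
Under the same assumption, every non-trivial $\Omega_0$-linear combination of the series
$L(\mu_f^\pm,b)$ and $L(\mu_\chi,b)L(\mu_\psi,b')^\iota$ is transcendental over $\Omega_0$.
Each measure $\mu_f^\pm$ has at least one branch which is transcendental over $\Omega_0$.
\end{corollary}

\begin{corollary}\label{cor:ell}
Let $E,E'$ be elliptic curves over $\Q$ with good ordinary reduction at $p$, such that $E[p]$ and
$E'[p]$ are irreducible. If the series $L(\mu_E^+,b)$, $L(\mu_{E'}^+,b)$, $1\leq b\leq(p-1)/2$,
are linearly dependent over $\Omega_0$, then $E[p]\simeq E'[p]$ as Galois modules. This applies
in particular if $L_j(\mu_E^+)=cL_j(\mu_{E'}^+)$ for some $c\in\F$ and all even $j$.
\end{corollary}

Some hypothesis on the $\rho_f$ is needed. Greenberg and Vatsal~\cite{GV} showed that if
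$E[p]\simeq E'[p]$, then the two $p$-adic $L$-functions are congruent up to a constant and
finitely many Euler factors. Corollary~\ref{cor:ell} is a converse of their theorem.
Kramer-Miller~\cite[Theorem 3.5]{KM} obtained a converse assuming congruences for the twists by
all Dirichlet characters; no twist of conductor prime to $p$ is used here.

Theorem~\ref{thm:main} falls short of the expected truth in two ways. It does not give algebraic
independence: it says nothing about products $FG$, or about products of three series. Moreover,
in degree two we cannot replace $\Omega_0$ by $\Omega$. By~\eqref{eq:branch}, doing so would prove
Greenberg's conjecture that the analytic $\mu$-invariant vanishes on every branch. For elliptic
curves the vanishing on the trivial branch is known for $p\leq3$ \cite{HY} and for $p$ large in
terms of the curve~\cite{GZ}, and we do not prove it in general.

In~\cite{An} and~\cite{AR} the key tool is a lemma of Sinnott on rational functions. Its place is
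taken here by the next proposition. Vectors are columns, and whenever we write $M=M_0p^m$ it is
understood that $p\nmid M_0$.

\begin{proposition}\label{prop:orbit}
Let $\Gamma$ be a normal subgroup of finite index in $\SL_2(\Z)$, not necessarily a congruence
subgroup. Let $M=M_0p^m$ be a common multiple of $16p$ and of the index of $\Gamma$. Let
$(a,c)\in\Z^2$ be primitive, with $c\equiv1\pmod{M_0}$ and $c\equiv0\pmod{p^m}$. Then the orbit of
$(a,c)$ under $\Gamma\cap\Gamma(M)$ contains vectors $(a',p^n)$ with $n$ arbitrarily large.
\end{proposition}

The idea of studying $\mu_f^\pm$ modulo $p$ through the homology classes of paths to the cusps
$a/p^n$ is due to Sun and to Kim and Sun~\cite{KS}. The work closest to ours is that of He and
Yan~\cite{HY}. Their Theorem~1.4 is the analogue of Proposition~\ref{prop:orbit} for abelian covers
of congruence modular curves which are unramified at the cusps. It holds for all large $n$, and
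they use it to determine the joint values of finitely many modular symbols of weight two. Their
proof rests on the congruence subgroup property. Ours shortens Euclid's algorithm by means of
primitive roots, as Cooke and Weinberger~\cite{CW} did, and is made unconditional by the method of
Gupta and Murty~\cite{GM}.

The paper is organized as follows. Section~\ref{sec:prelim} collects facts on measures and
proves Proposition~\ref{prop:orbit}. Section~\ref{sec:one} treats the terms of degree one, by the
original method of Ferrero and Washington. In Section~\ref{sec:two} we show that all the terms of
degree two come from homomorphisms of congruence subgroups. Proposition~\ref{prop:orbit} then
separates them from the terms of degree one, and Hecke operators separate them from each other.

We close with a comment on the heuristic of Ferrero and Washington, discussed in~\cite{AR}, which
regards $p$-adic $L$-functions as random modulo $p$. For $a\in\Z_p^*$ and $n>j\geq0$, call
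\[
\big(\mu(a+kp^{n-j}+p^n\Z_p)\big)_{0\leq k<p^j}
\]
the \emph{$j$-block} of $\mu$ at $(a,n)$. We shall see that a non-zero measure of degree two has at
least $p^{p^j}$ different $j$-blocks inside every ball. So if its values lie in $\F_p$, every
conceivable block occurs. At the same levels $n$, a measure of degree one has only $p^{O(j)}$
blocks. This contrast drives the proof.

\section{Preliminaries}\label{sec:prelim}

Measures form a commutative ring under convolution. We write $[t]$ for the Dirac mass at $t$, so
that $([t]\mu)(U)=\mu(t^{-1}U)$. We put $\mu^\iota(U)=\mu(U^{-1})$, and $\phi\mu$ is the product of
$\mu$ by a locally constant function $\phi$. Each $L_j$ is a ring homomorphism, and a measure whose
branches all vanish is zero. The map $\nu\mapsto\int\la x\ra\,d\nu$ identifies the ring of measures
supported on $1+p\Z_p$ with $\F[[T]]$, and it commutes with $\iota$.

\begin{lemma}\label{lem:dict}
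Let $\mu$ be a measure.
\begin{enumerate}
\item Let $\phi_{b,k}(x)$ be $\binom{\lambda(x/b)}{k}\bmod p$ on $b+p\Z_p$ and $0$ elsewhere. These
functions are locally constant and linearly independent, and $(T+1)^k\partial_kL(\mu,b)$
corresponds to the measure $[1/b](\phi_{b,k}\mu)$.
\item Let $P$ be a non-zero linear combination of Dirac masses at positive rational numbers. If
$P\mu=0$, then $\mu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The binomial functions form the Mahler basis, and
$(T+1)^k\partial_k(T+1)^a=\binom ak(T+1)^a$.

2. The map $\lambda$ is injective on positive rationals and the $(T+1)^a$ are linearly independent.
Hence every $L_j(P)$ is non-zero, and every $L_j(\mu)$ vanishes.
\end{proof}

We shall sum some divergent series. Let $\Lambda$ be a free abelian group of finite rank. Its group
algebra acts by translations on functions $H\colon\Lambda\to\F$. Call $H$ \emph{summable} if $PH$
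has finite support for some $P\in\F[\Lambda]$ whose augmentation $P(1)$ is non-zero, and then put
\[
\sum H=P(1)^{-1}\sum_{w\in\Lambda}(PH)(w).
\]
This does not depend on $P$, as one sees by multiplying two choices. The sum is linear in $H$ and
multiplicative on tensor products. It is unchanged by isomorphisms of lattices and by extension by
zero to a larger lattice. All infinite sums with values in $\F$ are taken in this sense.

Let $\mathcal P$ be the space of functions $\alpha\colon\Z\to\F$ which have a period $d$ prime to
$p$ and satisfy $\alpha(1)+\dots+\alpha(d)=0$. For $\alpha\in\mathcal P$ we define a measure by
\[
\mu_\alpha(a+p^n\Z_p)=\sum_{y>0,\ y\equiv a\ (p^n)}\alpha(y).
\]
For $P$ one can take the sum of the translations by $kp^n$, $0\leq k<d$. For $\chi\in\mathcal X$ put
$\alpha_\chi=\chi$ if $\chi\neq1$, and $\alpha_1(y)=(-1)^{y-1}$. In both cases $\alpha_\chi(1)=1$,
and $\alpha_\chi(uy)=\chi(u)\alpha_\chi(y)$ for $u$ prime to the period. We set
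$\mu_\chi=\mu_{\alpha_\chi}$.

Let $f(T,\theta)$ be the Iwasawa series of an even character $\theta$, for the generator $1+p$. By
\cite[Lemma 2(6)]{AR}, $L_j(\mu_\chi)$ is the reduction of $f(T,\chi\omega^{j+1})^\iota$, multiplied
by $1-2^{j+1}\la2\ra$ if $\chi=1$. This identification is not needed in the proofs.

For $y\in\Q_p$ we denote by $\{y\}\in\Z[1/p]\cap[0,1)$ its fractional part.

\begin{lemma}\label{lem:KL}
Let $\alpha\in\mathcal P$ have period $d$ prime to $p$.
\begin{enumerate}
\item If $n\geq1$ is prime to $p$, then $[n]\mu_\alpha=\mu_{\alpha(\cdot/n)}$, where
$\alpha(y/n)=0$ for $n\nmid y$.
\item The measure $\mu_\chi$ has sign $-\chi(-1)$.
\item There is a function $g_\alpha\colon\R/\Z\to\F$, constant on each interval $[k/d,(k+1)/d)$,
such that for $y\in\Z_p^*$ and $q=p^n\equiv1\pmod d$, $n\geq1$,
\[
\mu_\alpha(y+q\Z_p)=g_\alpha(\{y/(dq)\}).
\]
If $g_\alpha$ is constant, then $\alpha=0$.
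\item Let $\nu$ be a finite sum of measures $[t]\mu_\alpha$ and $([t]\mu_\alpha)^\iota$, with
various $t\in\Z_p^*$ and various $\alpha\in\mathcal P$ of period $d$. There is a constant $C$ such
that, for every $j\geq1$, the $j$-blocks of $\nu$ at the pairs $(a,n)$ with $n\geq2j$ and
$p^n\equiv1\pmod d$ take at most $p^{Cj}$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Substitute $ny$ for $y$.

2. The sum of $\alpha_\chi(y)$ over all integers $y\equiv a\pmod{p^n}$ is $0$. Now substitute $-y$
for $y$ in its negative half.

3. Write $\alpha(y)=\sum c_\zeta\zeta^y$, where $\zeta^d=1$ and $\zeta\neq1$. For $0<a<q$ prime to
$p$, summing geometric series gives
\[
\mu_\alpha(a+q\Z_p)=\beta(a),\qquad\text{where }\ \beta(y)=\sum_\zeta\frac{c_\zeta\zeta^y}{1-\zeta}.
\]
Let $z=q\{y/(dq)\}$. The least positive residue of $y$ modulo $q$ is $dz-q\lfloor dz/q\rfloor$,
which is congruent to $-\lfloor dz/q\rfloor$ modulo $d$. So we may take
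$g_\alpha(\theta)=\beta(-\lfloor d\theta\rfloor)$. The last assertion follows from
$\beta(y)-\beta(y+1)=\alpha(y)$.

4. It is enough to treat one term. By 3, the $j$-block of $[t]\mu_\alpha$ at $(a,n)$ is determined
by the integer $\lfloor dp^j\{a/(tdp^n)\}\rfloor$, which takes at most $dp^j$ values. For $n\geq2j$
we have
\begin{equation}\label{eq:inverse}
(a+kp^{n-j})^{-1}\equiv a^{-1}-ka^{-2}p^{n-j}\pmod{p^n}.
\end{equation}
So the $j$-block of $([t]\mu_\alpha)^\iota$ at $(a,n)$ is determined by $a\bmod p^j$ and the
$j$-block of $[t]\mu_\alpha$ at $(a^{-1},n)$.
\end{proof}

Proposition~\ref{prop:orbit} requires one analytic fact. It is a standard consequence of the linear
sieve and the Bombieri--Vinogradov theorem, and a stronger statement is~\cite[Lemma 1]{HB}.

\begin{quote}
(S) \emph{Let $u,v$ be coprime integers with $16\mid v$ and $\gcd((u-1)/2,v)=1$. For large $x$
there are $\gg x/\log^2x$ primes $r\leq x$ such that $r\equiv u\pmod v$ and every prime factor of
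$(r-1)/2$ exceeds $x^{1/5}$.}
\end{quote}

The next lemma is the argument of~\cite{GM}.

\begin{lemma}\label{lem:GM}
Let $u,v$ be as in {\rm(S)}, and let $\ell_1,\dots,\ell_5$ be distinct primes. There are infinitely
many primes $r\equiv u\pmod v$ such that the subgroup of $(\Z/r\Z)^*$ generated by the $\ell_i$
contains all the squares.
\end{lemma}

\begin{proof}
Put $y=x^{4/5}$. If the subgroup has order at most $y$, two of the products $\prod\ell_i^{e_i}$ with
$0\leq e_i\leq y^{1/5}$ are congruent modulo $r$. Then $r$ divides the numerator of a non-zero
number $\prod\ell_i^{e_i}-1$ with $|e_i|\leq y^{1/5}$. There are $O(y)$ such numerators, each with
$O(y^{1/5})$ prime factors, so this happens for $O(x^{24/25})$ primes $r$. For the other primes
given by (S) the index of the subgroup is less than $x^{1/5}$ and divides $r-1$. It is therefore
$1$ or $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
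The group $\Gamma\cap\Gamma(M)$ is normal, and $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$
does not change second coordinates. So we may replace $a$ by $a+kc$ and assume that $a$ is prime to
$M$. The group contains $\left(\begin{smallmatrix}1&M\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)$. Hence, without leaving the orbit, we can
change $a$ modulo $Mc$, or $c$ modulo $Ma$. We make four such moves.

\emph{First move.} By Dirichlet's theorem we may take $a$ to be a prime greater than $|c|+1$.

Choose a set $\Sigma$ of seven distinct primes $\ell_+,\ell_-,\ell_1,\dots,\ell_5$, different from
$a$, with
\[
\ell_\pm\equiv\pm a\pmod M,\qquad \ell_i\equiv1+M\pmod{pM}.
\]
Let $\varpi$ be a power of $p$ which is divisible by $p^m$ and congruent to $1$ modulo
$M_0a\prod_{\ell\in\Sigma}\ell$. Let $D$ be the largest divisor of $\varpi-1$ composed of primes of
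$\Sigma$. For $\ell\in\Sigma$ the number $\varpi$ generates the pro-$\ell$ group $1+D\Z_\ell$
topologically, since $\ell$ is odd. By the Chinese remainder theorem we obtain:

\begin{quote}
$(*)$ if $y\equiv1\pmod D$ and all prime factors of $a'$ lie in $\Sigma$, then
$\varpi^k\equiv y\pmod{a'}$ for infinitely many $k\geq1$.
\end{quote}

\emph{Second move.} Let $v=M_0Dpa$, and choose $u$ with $u\equiv-1\pmod{M_0Dp}$ and
$u\equiv-c\pmod a$. The hypotheses of (S) hold, because $16\mid M_0$ and $a\nmid c(c+1)$. Let $r$ be
a prime given by Lemma~\ref{lem:GM}, and put $c'=-\varpi r$. Then $c'\equiv c\pmod{Ma}$ and
$c'\equiv1\pmod D$. We move to $(a,c')$.

\emph{Third move.} We have $r\equiv3\pmod4$ and $-r\equiv1\pmod\ell$ for $\ell\in\Sigma$. By
quadratic reciprocity every $\ell\in\Sigma$ is a square modulo $r$, while $-1$ is not. So we can
choose $\ell_0\in\{\ell_+,-\ell_-\}$ such that $a/\ell_0$ is a square modulo $r$. Note that
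$\ell_0\equiv a\pmod M$. Consider the group
\[
\{y\in(\Z/p^m\varpi\Z)^*: y\equiv1\ (\mathrm{mod}\ p^m)\}\times\big((\Z/r\Z)^*\big)^2 .
\]
The subgroup generated by $\ell_1,\dots,\ell_5$ maps onto both factors. Their orders are coprime,
since $p\nmid r-1$, so this subgroup is the whole product, and it contains $a/\ell_0$. As the
$\ell_i$ are $1$ modulo $M_0$, we get an integer $a'=\ell_0\prod\ell_i^{e_i}$, $e_i\geq0$, which is
congruent to $a$ modulo $M_0p^m\varpi r=|Mc'|$. We move to $(a',c')$.

\emph{Fourth move.} By $(*)$ we have $\varpi^k\equiv c'\pmod{a'}$ for infinitely many $k$. Also
$\varpi^k\equiv c'\pmod M$, and $a'$ is prime to $M$. We move to $(a',\varpi^k)$.
\end{proof}

\section{The case of degree one}\label{sec:one}

In this section we treat the series $F$ and $F^\iota$, $F\in\mathcal B$. Here the coefficients may
lie in $\Omega$. The method is the equidistribution argument of~\cite{FW}.

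\begin{proposition}\label{prop:one}
Let $\mathcal T\subset\Z_p^*$ be finite, with $\mathcal T\cap(-\mathcal T)=\emptyset$. For
$\chi\in\mathcal X$ and $t\in\mathcal T$ let $\phi_{\chi,t}$, $\phi'_{\chi,t}$ be locally constant
functions, almost all zero. Let $\delta$ be a linear combination of Dirac masses. If
\[
\delta+\sum_{\chi,t}[t](\phi_{\chi,t}\mu_\chi)+\Big(\sum_{\chi,t}[t](\phi'_{\chi,t}\mu_\chi)\Big)^\iota=0,
\]
then all the $\phi_{\chi,t}$ and $\phi'_{\chi,t}$ vanish.
\end{proposition}

\begin{proof}
Suppose not. Choose a ball $B$, disjoint from the support of $\delta$, on which the functions
$\phi_{\chi,t}(x/t)$ and $\phi'_{\chi,t}(x^{-1}/t)$ take constant values $c_{\chi,t}$ and
$c'_{\chi,t}$, not all zero. Choose $t_1,\dots,t_s\in\Z_p^*$, distinct modulo $\Q^*$, such that each
$t\in\mathcal T$ is $\pm nt_i$ with $n$ a positive integer. The pair $(i,n)$ determines $t$. By
Lemma~\ref{lem:KL}(1,2), the measure
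\[
\sum_i[t_i]\mu_{\alpha_i}+\Big(\sum_i[t_i]\mu_{\alpha'_i}\Big)^\iota
\]
vanishes on $B$, where $\alpha_i=\sum_\chi\sum_{t=\pm nt_i}\pm c_{\chi,t}\,\alpha_\chi(\cdot/n)$ with
suitable signs, and $\alpha_i'$ is defined in the same way from the $c'_{\chi,t}$.

The functions $\alpha_\chi(\cdot/n)$ are linearly independent. Indeed, for all large primes $\ell$
the substitution $y\mapsto\ell y$ multiplies $\alpha_\chi(\cdot/n)$ by $\chi(\ell)$, so a relation
splits according to $\chi$. For fixed $\chi$ one evaluates at the least $n$ which occurs. Thus the
$\alpha_i,\alpha'_i$ are not all zero. We shall contradict this.

Let $d$ be a common period prime to $p$. Let $\tau=(\tau_1,\dots,\tau_m)$ be a basis of the additive
subgroup of $\Z_p$ generated by the $1/(dt_i)$, and write $1/(dt_i)=l_i(\tau)$. The $l_i$ are
non-zero linear forms with integer coefficients, no two of them proportional. By
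Lemma~\ref{lem:KL}(3), the periodic function
\[
G(\theta,\theta')=\sum_ig_{\alpha_i}(l_i(\theta))+\sum_ig_{\alpha'_i}(l_i(\theta')),
\qquad(\theta,\theta')\in\R^m\times\R^m,
\]
vanishes at the points $(\{a\tau/q\},\{a^{-1}\tau/q\})$, for $a\in B$ and all large
$q=p^n\equiv1\pmod d$.

These points become equidistributed modulo $\Z^{2m}$ as $n\to\infty$. By Weyl's criterion we must
show that the mean over $B$ of $\exp(2\pi i\{(\sigma a+\sigma'a^{-1})/q\})$ tends to $0$, for
$(\sigma,\sigma')\neq(0,0)$ in $\Z_p^2$. Fix $j$ and let $n$ be large. By~\eqref{eq:inverse}, the
mean over $a+p^{n-j}\Z_p$ is zero unless $\sigma a^2\equiv\sigma'\pmod{p^j}$. The Haar measure of
the set of such $a$ tends to $0$ as $j\to\infty$, because $\sigma a^2=\sigma'$ has at most two
solutions in $\Z_p^*$. This proves the claim.

The function $G$ is locally constant outside the hyperplanes $dl_i(\theta)=k$ and
$dl_i(\theta')=k$, $k\in\Z$, so it vanishes outside them. These hyperplanes are distinct and form a
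locally finite family. Hence each contains a point lying on no other. Crossing it at such a point,
we see that the corresponding function $g_{\alpha_i}$ or $g_{\alpha_i'}$ has no jump at $k/d$. So all
these functions are constant, and all the $\alpha_i,\alpha_i'$ are zero.
\end{proof}

The numbers $u/b$ with $u\in1+p\Z_p$ are distinct up to sign. So Lemma~\ref{lem:dict}(1) and
Proposition~\ref{prop:one} show that $1$ and the series $\partial_kL(\mu_\chi,b)$,
$(\partial_kL(\mu_\chi,b))^\iota$ are linearly independent over $\Omega$. By~\eqref{eq:branch} this
contains the theorem of~\cite{AR}, and also that of~\cite{FW}:
\begin{equation}\label{eq:FW}
L_j(\mu_\chi)\neq0\qquad\text{whenever }(-1)^j=-\chi(-1).
\end{equation}

\section{The case of degree two}\label{sec:two}

For a multiple $M=M_0p^m$ of $2p$, let $X_M$ be the set of fractions $a/c$, in lowest terms, with
$M_0\mid a$ and $p^m\mid c$. It is a subset of $\Q$ which is stable under $\Gamma(M)$. We recall
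that two primitive vectors which are congruent modulo $M$ lie in the same $\Gamma(M)$-orbit.

A function $\xi\colon\Q/\Z\to\F$ is a \emph{symbol} of level $M$ if there is a map
$h\colon\Gamma(M)\to\F$ such that
\[
\xi(\gamma x)=\xi(x)+h(\gamma)\qquad(\gamma\in\Gamma(M),\ x\in X_M).
\]
Then $h$ is a homomorphism, and every multiple of $M$ is also a level. We call $\xi$
\emph{trivial} if $h$ vanishes on a congruence subgroup. The symbols form a vector space, and the
trivial ones form a subspace. We say that $\xi$ \emph{represents} a measure $\mu$ if there is an
$e\geq1$ such that
\[
\mu(a+p^n\Z_p)=\xi(a/p^n)
\]
for all integers $a$ prime to $p$ and all positive multiples $n$ of $e$.

For an integer $n$ prime to $p$, a prime $\ell\neq p$ and $y\in\Z[1/p]$, put
\[
V_n\xi(x)=\xi(nx),\qquad U_\ell\xi(x)=\sum_{k=0}^{\ell-1}\xi\Big(\frac{x+k}\ell\Big),\qquad
S_y\xi(x)=\xi(x+y).
\]
If $\ell\nmid n$, then $U_\ell$ commutes with $V_n$. If $\xi$ represents $\mu$, then $V_n\xi$
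represents $[1/n]\mu$.

\begin{lemma}\label{lem:op}
Let $\xi$ be a symbol of level $M$, and let $\ell\nmid M$. Then $V_n\xi$, $U_\ell\xi$ and $S_y\xi$
are symbols, and they are trivial if $\xi$ is.
\end{lemma}

\begin{proof}
By periodicity we may take $k\in M_0\Z$ and $y\in M_0\Z[1/p]$ in the definitions. Each of the three
functions is then a sum of functions $\xi\circ g$, where $g$ is a rational affine map with
$gX_{M'}\subset X_M$ for every sufficiently divisible $M'$. For such $M'$ we also have
$g\Gamma(M')g^{-1}\subset\Gamma(M)$. Hence $\xi(g\gamma x)=\xi(gx)+h(g\gamma g^{-1})$ for
$\gamma\in\Gamma(M')$ and $x\in X_{M'}$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:values}
Let $\xi_1,\dots,\xi_s$ be symbols which are linearly independent modulo trivial symbols. Let
$B\subset\Z_p^*$ be a ball and let $e\geq1$. As $a$ runs over $B\cap\Z$ and $n$ over the positive
multiples of $e$, the vector $(\xi_i(a/p^n))_i$ takes at least $p^s$ values. In particular, a symbol
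which represents the zero measure is trivial.
\end{lemma}

\begin{proof}
Let $N$ be a common level, and $H=(h_1,\dots,h_s)\colon\Gamma(N)\to\F^s$. Since $\Gamma(N)$ is
finitely generated, $H$ has finite image. So its kernel contains a normal subgroup $\Gamma$ of finite
index in $\SL_2(\Z)$. Let $M=M_0p^m$ be a common multiple of this index, $N$, $16p$ and $p^e-1$,
such that $B$ is a union of classes modulo $p^m$. Choose $a_0\in B\cap M_0\Z$, and a power $c_0$ of
$p$ with $p^m\mid c_0$ and $c_0\equiv1\pmod{M_0}$.

Let $\gamma\in\Gamma(M)$. By Proposition~\ref{prop:orbit} there is $\gamma'\in\Gamma\cap\Gamma(M)$
with $\gamma'\gamma(a_0,c_0)=(a,p^n)$ and $n\geq1$. Then $a\in B$, and $e\mid n$ because
$p^n\equiv1\pmod{p^e-1}$. Moreover
\[
(\xi_i(a/p^n))_i=(\xi_i(a_0/c_0))_i+H(\gamma).
\]
By hypothesis the group $H(\Gamma(M))$ spans $\F^s$ over $\F$, so it has at least $p^s$ elements.
\end{proof}

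\begin{lemma}\label{lem:blocks}
Let $\xi$ be a symbol representing a measure $\mu\neq0$, and let $j\geq0$.
\begin{enumerate}
\item The symbols $S_{k/p^j}\xi$, $0\leq k<p^j$, are linearly independent modulo trivial symbols. In
particular $\xi$ is not trivial.
\item For every ball $B$ and every $e>j$, the $j$-blocks of $\mu$ at the pairs $(a,n)$ with $a\in B$
and $e\mid n$ take at least $p^{p^j}$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $S=S_{1/p^j}$. It acts on symbols modulo trivial symbols, and $(S-1)^{p^j}=0$. So it suffices
to show that $\xi'=(S-1)^{p^j-1}\xi$ is not trivial. Suppose that it is. Then $\xi'$ is
$\Gamma(M)$-invariant on $X_M$ for some $M=M_0p^m$. Choosing numerators divisible by $M_0$, we see
that for fixed $n\geq m$ and $a$ prime to $p$ the value $\xi'(a/p^n)$ depends only on $a$ modulo
$p^m$.

Take a large $n$ at which $\xi$ represents $\mu$. Let $H$ be the function on $\Z/p^n\Z$ which equals
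$\mu(a+p^n\Z_p)$ at units $a$ and $0$ elsewhere, and let $\sigma$ be translation by $1$. We have just
shown that $H$ is killed by
\[
(\sigma^{p^m}-1)(\sigma^{p^{n-j}}-1)^{p^j-1}=(\sigma-1)^{p^n-p^{n-j}+p^m}.
\]
On the other hand, for $1\leq k\leq n$,
\[
\mu(a+p^k\Z_p)=\sum_{0\leq i<p^{n-k}}H(a+ip^k)=\big((\sigma-1)^{p^n-p^k}H\big)(a).
\]
This vanishes as soon as $p^{n-j}\geq p^m+p^k$. Since $n$ is arbitrarily large we get $\mu=0$, a
contradiction.

2. Replace $e$ by a suitable multiple and apply Lemma~\ref{lem:values} to the symbols in 1.
\end{proof}

Let $\rho$ be a continuous semisimple representation of ${\rm Gal}(\overline\Q/\Q)$ on $\F^2$, and let
$\epsilon=\pm1$. A symbol $\xi$ is an \emph{eigensymbol of type} $(\rho,\epsilon)$ if
$V_{-1}\xi=\epsilon\xi$ and if, for some $m$,
\begin{equation}\label{eq:hecke}
U_\ell\xi=\tr\rho(\Fr_\ell)\,\xi-\ell^{-1}\det\rho(\Fr_\ell)\,V_\ell\xi
\end{equation}
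for all but finitely many primes $\ell$ with $\ell^{p-1}\equiv1\pmod{p^m}$. The eigensymbols of a
given type form a vector space which is stable under the $V_n$.

\begin{lemma}\label{lem:sep}
Let $\mu_1,\dots,\mu_s$ be represented by eigensymbols $\xi_1,\dots,\xi_s$ of distinct types
$(\rho_i,\epsilon_i)$. If $\mu_1+\dots+\mu_s=0$, then every $\mu_i$ is zero.
\end{lemma}

\begin{proof}
We argue by induction on $s$. Let $s\geq2$; by symmetry it is enough to prove that $\mu_1=0$. The
symbol $\xi=\sum\xi_i$ is trivial by Lemma~\ref{lem:values}.

If $\rho_1\simeq\rho_s$, put $W=V_{-1}-\epsilon_s$. Otherwise let $m$ be valid in~\eqref{eq:hecke} for
all the $\xi_i$. Take a finite Galois group through which $\rho_1$, $\rho_s$ and the cyclotomic
character modulo $p^m$ factor. By the Brauer--Nesbitt theorem it has an element whose characteristic
polynomials in $\rho_1$ and $\rho_s$ differ. We may replace this element by its part of order prime
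to $p$. Chebotarev's theorem then gives arbitrarily large primes $\ell$ with
$\ell^{p-1}\equiv1\pmod{p^m}$ at which $\rho_1$ and $\rho_s$ have different characteristic
polynomials. For a large such $\ell$ put
\[
W=U_\ell-\tr\rho_s(\Fr_\ell)+\ell^{-1}\det\rho_s(\Fr_\ell)V_\ell .
\]

In both cases $W\xi_i$ is an eigensymbol of type $(\rho_i,\epsilon_i)$ representing $P_i\mu_i$. Here
$P_i$ is a constant in the first case and a linear combination of $[1]$ and $[1/\ell]$ in the
second, and $P_s=0$, $P_1\neq0$. The symbol $W\xi$ is trivial by Lemma~\ref{lem:op}, so
$\sum_{i<s}P_i\mu_i=0$ by Lemma~\ref{lem:blocks}(1). By induction $P_1\mu_1=0$, and
Lemma~\ref{lem:dict}(2) gives $\mu_1=0$.
\end{proof}

It remains to show that our measures of degree two are represented by eigensymbols. We begin with
cusp forms. Fix embeddings of $\overline\Q$ in $\mathbb C$ and in $\overline\Q_p$. After
$p$-stabilization, $f=\sum a_nq^n$ is a normalized eigenform of weight $w\geq2$ on $\Gamma_1(N)$,
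where $p\mid N$ and $a_p$ is a $p$-adic unit. For $x\in\mathbb P^1(\Q)$ and a polynomial $P$ of
degree at most $w-2$, put
\[
I^\pm(x,P)=\frac1{\Omega_f^\pm}\Big(\int_\infty^xf(z)P(z)\,dz\pm\int_\infty^{-x}f(z)P(-z)\,dz\Big).
\]
The periods $\Omega_f^\pm$ can be chosen so that the numbers $I^\pm(x,z^k)$ are algebraic and
$p$-adically integral, and one of them is a unit (see \cite{Sh} and \cite[Chapter I]{MTT}). Let
$\xi_f^\pm(x)\in\F$ be the reduction of $I^\pm(x,1)$. The Mazur--Swinnerton-Dyer measures modulo $p$
are given by
\[
\mu_f^\pm(a+p^n\Z_p)=a_p^{-n}\xi_f^\pm(a/p^n).
\]
The reduction to weight two in the next proof goes back to Ash and Stevens~\cite{AS}.

\begin{lemma}\label{lem:cusp}
The function $\xi_f^\pm$ is an eigensymbol of type $(\rho_f,\pm1)$ representing $\mu_f^\pm$. If
$\rho_f$ is irreducible, then $\mu_f^\pm\neq0$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_f^\pm$ and $I=I^\pm$. If $\gamma\in\Gamma_1(N)$ has bottom row $(c,d)$, then
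\[
I(\gamma x,1)-I(\gamma\infty,1)=I(x,(cz+d)^{w-2}),
\]
and $(cz+d)^{w-2}\equiv1\pmod p$. So $\xi(\gamma x)=\xi(x)+\xi(\gamma\infty)$ for every
$x\in\mathbb P^1(\Q)$, and $\xi$ is a symbol. Clearly $V_{-1}\xi=\pm\xi$. Integrating
$T_\ell f=a_\ell f$ gives~\eqref{eq:hecke} for all $\ell\nmid N$. As $a_p$ has finite order in $\F^*$,
the symbol $\xi$ represents $\mu_f^\pm$. Integrating $U_pf=a_pf$ gives
\[
a_pI(x,P)=\sum_{k=0}^{p-1}I\Big(\frac{x+k}p,P(pz-k)\Big).
\]
For $P\in\Z[z]$ the right side reduces to $\sum_kP(-k)\xi((x+k)/p)$. Hence $\xi\neq0$.

Suppose that $\mu_f^\pm=0$. By Lemma~\ref{lem:values}, $\xi$ is invariant on all of
$\mathbb P^1(\Q)$ under $\Gamma(M)$, for some multiple $M$ of $N$. Let $\ell\equiv1\pmod M$ be prime.
The cusps $\ell x$ and $(x+kM)/\ell$ are $\Gamma(M)$-equivalent to $x$. So $V_\ell\xi=\xi$ and
$U_\ell\xi=\ell\xi=\xi$. We have $\det\rho_f(\Fr_\ell)=1$, and~\eqref{eq:hecke} now gives
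$\tr\rho_f(\Fr_\ell)=2$. By Chebotarev's theorem the absolute Galois group of the $M$th cyclotomic
field acts through a $p$-group, which is normal in the image of $\rho_f$. It acts trivially, since
$\rho_f$ is semisimple. Thus $\rho_f$ has abelian image and is reducible.
\end{proof}

We turn to products. They are given by Dedekind sums, which are periods of Eisenstein
series~\cite{St}. We check what we need directly in characteristic $p$, by the cone construction
of~\cite{So}.

\begin{lemma}\label{lem:eis}
Let $\chi,\psi\in\mathcal X$. Let $\phi$ be a locally constant function on $\Z_p^*$ such that
$\phi(\eta y)=\omega^i(\eta)\phi(y)$ whenever $\eta^{p-1}=1$. Then $\mu_\chi\cdot(\phi\mu_\psi)^\iota$
is represented by an eigensymbol of type $(\chi^{-1}\oplus\psi\omega^{i+1},-\chi(-1))$.
\end{lemma}

\begin{proof}
Extend $\phi$ by zero to $\Z_p$, and let $p^m$, $m\geq1$, be a period. Let $d$ be an even common
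period of $\alpha_\chi$ and $\alpha_\psi$, prime to $p$. By reduction modulo $d$ we regard
$\alpha_\chi$ as a function on the rationals with denominator prime to $d$. Put
\[
\theta(y,z)=\phi(y)\alpha_\psi(y)\alpha_\chi(z),\qquad
\Lambda_x=\{(y,z):y\in\Z,\ z\in xy+\Z\}.
\]
If the denominator of $x$ is prime to $d$ and divisible by $p^m$, set
\[
\xi(x)=\frac14\sum_{(y,z)\in\Lambda_x}\theta(y,z)\sgn(y)\sgn(z),
\]
and set $\xi(x)=0$ otherwise. Summability is checked in the first step below.

\emph{The function $\xi$ is a symbol.} Let $M=dp^m$. Let $\mathcal V$ be the set of primitive
vectors $v=(a,c)$ such that $p^m\mid c$ and $d$ divides $a$ or $c$. For $v\in\mathcal V$ and
$(y,z)\in\Z^2$ put $s_v(y,z)=\sgn(ay+cz)$. This equals $\pm1$ on the support of $\theta$, because
$ay+cz$ is prime to $p$ there. Let $P_v$ be the sum of the translations of $\Z^2$ by $k(-c,a)$,
$0\leq k<d$. These translations fix $s_v$, $\phi(y)$ and one of the factors $\alpha_\psi(y)$,
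$\alpha_\chi(z)$, and they run through a full period of the other. Hence
$P_v\theta=P_v(\theta s_v)=0$, and
\begin{equation}\label{eq:zero}
\sum\theta=\sum\theta s_v=0 .
\end{equation}
Let $v,v'\in\mathcal V$ be independent. Then $P_v(\theta s_vs_{v'})$ is supported within a bounded
distance of the line $s_{v'}=0$, and likewise with $v$ and $v'$ exchanged. So
$P_vP_{v'}(\theta s_vs_{v'})$ has finite support, and we may define
\[
C(v,v')=\frac14\sgn\det(v,v')\sum\theta s_vs_{v'},
\]
with $C(v,\pm v)=0$. The function $C$ is antisymmetric and unchanged by $v\mapsto-v$. It is
invariant under $\Gamma(M)$, since $\theta$ has period $M$.

Let $v_1,v_2,v_3\in\mathcal V$ be pairwise independent, and put $s_k=s_{v_k}$ and
$e_{kl}=\sgn\det(v_k,v_l)$. We have $\det(v_2,v_3)v_1+\det(v_3,v_1)v_2+\det(v_1,v_2)v_3=0$. So, at
any point of the support of $\theta$, the three signs $e_{23}s_1$, $e_{31}s_2$, $e_{12}s_3$ are not
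all equal, and their pairwise products add up to $-1$. This means that
\[
e_{12}s_1s_2+e_{23}s_2s_3+e_{31}s_3s_1=-e_{12}e_{23}e_{31}
\]
on that support. With~\eqref{eq:zero} we get $C(v_1,v_3)=C(v_1,v_2)+C(v_2,v_3)$. This also holds
trivially if two of the vectors are proportional.

Every $x$ whose denominator is prime to $d$ and divisible by $p^m$ is congruent modulo $\Z$ to an
element of $X_M$. Let $x=a/c\in X_M$, $v=(a,c)$ and $v_0=(1,0)$. The isomorphism
$(y,z)\mapsto(y,xy+z)$ from $\Z^2$ to $\Lambda_x$ preserves $\theta$. So the series defining
$\xi(x)$ is summable, and $\xi(x)=C(v_0,v)$. For $\gamma\in\Gamma(M)$ we obtain
\[
\xi(\gamma x)=C(v_0,\gamma v_0)+C(\gamma v_0,\gamma v)=C(v_0,\gamma v_0)+\xi(x).
\]

\emph{It represents the product.} By~\eqref{eq:zero}, $\xi(x)$ is the sum of $\theta$ over the points
of $\Lambda_x$ with $y,z>0$. Let $x=a/q$ with $q=p^n\geq p^m$ and $p\nmid a$. The map
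$(y,z)\mapsto(y,qz)$ sends $\Lambda_x$ onto $\{(y,z)\in\Z^2:z\equiv ay\pmod q\}$ and multiplies
$\theta$ by $\chi(q)$. Splitting the sum according to $y$ modulo $q$, we find
\[
\chi(q)\xi(a/q)=\sum_{y\in(\Z/q\Z)^*}\phi(y)\mu_\psi(y+q\Z_p)\mu_\chi(ay+q\Z_p).
\]
The right side is the value of $\mu_\chi\cdot(\phi\mu_\psi)^\iota$ on $a+q\Z_p$, and $\chi(p)$ has
finite order.

\emph{It has the stated type.} The map $(y,z)\mapsto(y,-z)$ gives $\xi(-x)=-\chi(-1)\xi(x)$. Let
$\ell\nmid d$ be a prime with $\ell^{p-1}\equiv1\pmod{p^m}$, so that $\phi(\ell y)=\ell^i\phi(y)$. If
the denominator of $x$ is not of the kind considered above, both sides of~\eqref{eq:hecke} vanish at
$x$. Otherwise consider the $\ell+1$ sublattices of index $\ell$ in $\Lambda_x$. They are the images
of the $\Lambda_{(x+k)/\ell}$ under $(y,z)\mapsto(y,\ell z)$, and the image of $\Lambda_{\ell x}$
under $(y,z)\mapsto(\ell y,z)$. A point of $\Lambda_x$ lies in all of them if it belongs to
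$\ell\Lambda_x$, and in exactly one otherwise. Therefore
\[
\chi(\ell)U_\ell\xi+\psi(\ell)\ell^iV_\ell\xi=\big(1+\chi(\ell)\psi(\ell)\ell^{i+1}\big)\xi ,
\]
which is~\eqref{eq:hecke} for $\chi^{-1}\oplus\psi\omega^{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a non-trivial relation, and clear its denominators. By
Lemma~\ref{lem:dict}(1) we get a non-trivial $\F$-linear relation between the measures
\begin{gather}
[u],\qquad[u/b](\phi_{b,k}\mu_\chi),\qquad\big([u/b](\phi_{b,k}\mu_\chi)\big)^\iota,\label{eq:deg1}\\
[ub'/b](\phi_{b,k}\mu_\chi)(\phi_{b',k'}\mu_\psi)^\iota,\qquad[u/b](\phi_{b,k}\mu_f^\pm),\label{eq:deg2}
\end{gather}
where $u\in\Q\cap(1+p\Z_p)$. By Proposition~\ref{prop:one}, some term of the form~\eqref{eq:deg2}
occurs.

\emph{Restriction to a ball.} For a locally constant function $\Phi$ on $\Z_p^*\times\Z_p^*$, let
$\Xi_{\chi,\psi}(\Phi)$ be the image of $\Phi\cdot(\mu_\chi\otimes\mu_\psi)$ under
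$(x,y)\mapsto x/y$. If $\mu$ has sign $\epsilon$, then $[-1](\phi\mu)=\epsilon\,\phi(-\,\cdot)\mu$.
We apply this to $\phi_{b,k}\mu_\chi$ or $\phi_{b,k}\mu_f^\pm$ in the terms~\eqref{eq:deg2} with
$u<0$. The sum of the terms~\eqref{eq:deg2} then takes the form
\begin{equation}\label{eq:sum}
\sum_{\chi,\psi,t}[t]\,\Xi_{\chi,\psi}(\Phi_{\chi,\psi,t})+\sum_{f,\pm,t}[t](\phi_{f,\pm,t}\,\mu_f^\pm),
\end{equation}
where $t$ runs over positive rationals prime to $p$. No cancellation takes place in this regrouping.
Indeed $t,b,b'$ determine $u$, distinct pairs $(b,b')$ contribute functions with disjoint supports,
and the $\phi_{b,k}$ are linearly independent. So the functions in~\eqref{eq:sum} are not all zero.
Moreover $\Phi_{\chi,\psi,t}(x,y)=0$ unless $y$ lies in the set $Y=\bigcup_{b'}(b'+p\Z_p)$, which is
disjoint from $-Y$.

For $a\in\Z_p^*$ put
\[
\phi_{\chi,\psi,t}(y)=\Phi_{\chi,\psi,t}(ay/t,y),\qquad c_{f,\pm,t}=\phi_{f,\pm,t}(a/t).
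\]
Choose a ball $B$ such that these data do not depend on $a\in B$ and are not all zero. On $B$ the
measure~\eqref{eq:sum} coincides with
\[
\mu=\sum_{\chi,\psi,t}[t]\,\mu_\chi\cdot(\phi_{\chi,\psi,t}\,\mu_\psi)^\iota+\sum_{f,\pm,t}c_{f,\pm,t}[t]\mu_f^\pm .
\]
Shrink $B$ so that it avoids the Dirac masses in~\eqref{eq:deg1} and the functions occurring
there become constant. Our relation then says that on $B$ the measure $\mu$ coincides with a measure
$\nu$ as in Lemma~\ref{lem:KL}(4). Multiplying everything by one Dirac mass, which only moves $B$, we
may assume that each $t$ is the reciprocal of a positive integer.

\emph{Decomposition by types.} Write $\phi_{\chi,\psi,t}=\sum_i\phi_{\chi,\psi,t,i}$, where $i$ runs
over $\Z/(p-1)\Z$ and the $i$th term transforms by $\omega^i$ under the roots of unity. Then $\mu$ is
the sum of the measures
\[
\mu_{\chi,\psi,i}=\mu_\chi\cdot\Big(\sum_t[1/t](\phi_{\chi,\psi,t,i}\,\mu_\psi)\Big)^\iota,\qquad
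\mu_{f,\pm}=\sum_tc_{f,\pm,t}[t]\mu_f^\pm .
\]
A product of two measures of opposite signs is zero, so we keep only the $i$ with
$(-1)^i=\chi(-1)\psi(-1)$. By Lemmas~\ref{lem:eis} and~\ref{lem:cusp}, these measures are represented
by eigensymbols of types $(\chi^{-1}\oplus\psi\omega^{i+1},-\chi(-1))$ and $(\rho_f,\pm1)$.

These types are distinct. For the $\rho_f$ this is our hypothesis. In a reducible type
$(\rho,\epsilon)$ the two characters have opposite parities, and $\chi^{-1}$ is the one with value
$-\epsilon$ at $-1$. The other one determines $\psi$ and $i$, since the conductor of $\psi$ is prime
to $p$.

At least one of these measures is non-zero. If some $c_{f,\pm,t}\neq0$, then $\mu_{f,\pm}\neq0$ by
Lemmas~\ref{lem:cusp} and~\ref{lem:dict}(2). Suppose instead that some $\phi_{\chi,\psi,t}\neq0$. Its
even and odd parts are both non-zero, as it is supported on $Y$. So $\phi_{\chi,\psi,t,i}\neq0$ for
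one of the $i$ that we kept. By Proposition~\ref{prop:one} the second factor of $\mu_{\chi,\psi,i}$
is then non-zero. It has sign $-\chi(-1)$, so it has a non-zero branch $L_j$ with
$(-1)^j=-\chi(-1)$. By~\eqref{eq:FW} we get $L_j(\mu_{\chi,\psi,i})\neq0$.

\emph{Counting blocks.} Lemma~\ref{lem:sep} now shows that $\mu\neq0$, and $\mu$ is represented by a
symbol. Given $j\geq1$, choose $e\geq2j$ such that $p^e\equiv1$ modulo the period $d$ attached to
$\nu$, and such that $B$ is a union of classes modulo $p^{e-j}$. Then $\mu$ and $\nu$ have the same
$j$-blocks at the pairs $(a,n)$ with $a\in B$ and $e\mid n$. Lemmas~\ref{lem:blocks}(2)
and~\ref{lem:KL}(4) give
\[
p^{p^j}\leq p^{Cj},
\]
with $C$ independent of $j$. This is false for large $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
Let $g$ be such a combination. The field $\Omega_0$ is stable under the $\partial_k$, and
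$\partial_k(G^\iota)$ is an $\F(T)$-linear combination of the $(\partial_iG)^\iota$. By Leibniz's
rule, $\partial_kg$ is obtained from $g$ by applying $\partial_k$ to the factors $L(\mu_f^\pm,b)$ and
$L(\mu_\chi,b)$, up to terms in which these factors carry derivatives of lower order. So
Theorem~\ref{thm:main} shows that the $\partial_kg$, $k\geq0$, are linearly independent over
$\Omega_0$.

Suppose that $g$ is algebraic over $\Omega_0$. Then it is algebraic over a subfield $K$ generated
over $\F(T)$ by finitely many $\la u\ra$, and $K$ is stable under the $\partial_k$. Choose $e$ such
that $g_1=g^{p^e}$ is separable over $K$. The field $K_1=K(g_1)$ equals $K[g_1^{p^m}]$ for every $m$,
and $\partial_k$ commutes with multiplication by $p^m$th powers if $k<p^m$. So $K_1$ is stable under
all the $\partial_k$, and
\[
(\partial_kg)^{p^e}=\partial_{kp^e}(g_1)\in K_1 .
\]
Thus all the $\partial_kg$ lie in $K_1^{1/p^e}$. This field is finite over $K$, because $K_1$ is
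finitely generated over the perfect field $\F$. We have reached a contradiction.

The last assertion follows by inverting~\eqref{eq:branch}, since $\la b\ra^{p-1}\in\Omega_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ell}]
The modules $E[p]$ and $E'[p]$ are odd and irreducible, so they stay irreducible over $\F$. If they
are not isomorphic, they stay non-isomorphic over $\F$. Theorem~\ref{thm:main} then applies to the
ordinary $p$-stabilizations of the newforms attached to $E$ and $E'$, and shows that the partial
series are linearly independent. The last assertion follows by inverting~\eqref{eq:branch}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} B. Angl\`es, \emph{On the $p$-adic Leopoldt transform of a power series},
Acta Arith. \textbf{134} (2008), 349--367.

\bibitem{AR} B. Angl\`es, G. Ranieri, \emph{On the linear independence of $p$-adic $L$-functions
modulo $p$}, arXiv:0903.4350.

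\bibitem{AS} A. Ash, G. Stevens, \emph{Modular forms in characteristic $\ell$ and special values of
their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.

\bibitem{CW} G. Cooke, P. J. Weinberger, \emph{On the construction of division chains in algebraic
number rings, with applications to $\SL_2$}, Comm. Algebra \textbf{3} (1975), 481--524.

\bibitem{FW} B. Ferrero, L. C. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian
number fields}, Ann. of Math. \textbf{109} (1979), 377--395.

\bibitem{GZ} H. Geng, S. Zhai, \emph{On Greenberg's conjecture for elliptic curves},
arXiv:2612.29268.

\bibitem{GV} R. Greenberg, V. Vatsal, \emph{On the Iwasawa invariants of elliptic curves},
Invent. Math. \textbf{142} (2000), 17--63.

\bibitem{GM} R. Gupta, M. R. Murty, \emph{A remark on Artin's conjecture},
Invent. Math. \textbf{78} (1984), 127--130.

\bibitem{HY} W. He, X. Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic
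$L$-values}, arXiv:2612.21606.

\bibitem{HB} D. R. Heath-Brown, \emph{Artin's conjecture for primitive roots},
Quart. J. Math. Oxford \textbf{37} (1986), 27--38.

\bibitem{KS} M. Kim, H.-S. Sun, \emph{Modular symbols and modular $L$-values with cyclotomic
twists}, preprint.

\bibitem{KM} J. Kramer-Miller, \emph{$p$-adic $L$-functions on Hida families}, arXiv:1507.01814.

\bibitem{MTT} B. Mazur, J. Tate, J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of
Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem{Sh} G. Shimura, \emph{On the periods of modular forms},
Math. Ann. \textbf{229} (1977), 211--221.

\bibitem{Si} W. Sinnott, \emph{On the power series attached to $p$-adic $L$-functions},
J. Reine Angew. Math. \textbf{382} (1987), 22--34.

\bibitem{So} D. Solomon, \emph{Algebraic properties of Shintani's generating functions: Dedekind
sums and cocycles on ${\rm PGL}_2(\Q)$}, Compositio Math. \textbf{112} (1998), 333--362.

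\bibitem{St} G. Stevens, \emph{Arithmetic on modular curves}, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
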